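\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\calS}{\mathcal S}
\newcommand{\calN}{\mathcal N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sL}{\mathsf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
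\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Global stability of Gross--Pitaevskii vortices]{Global asymptotic stability of Gross--Pitaevskii vortices on strongly curved hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove soliton resolution for the Gross--Pitaevskii equation on a hyperbolic plane of sufficiently negative curvature. Given Lipschitz boundary values at infinity, every finite energy solution with these boundary values scatters in $H^1$ to a unique stationary solution. There is no symmetry, smallness or spectral assumption, and the curvature threshold does not depend on the energy. In particular, the Ginzburg--Landau vortex of degree $n$ attracts every finite energy solution with boundary values $e^{in\theta}$ once the curvature is below $-C\log^4(2+|n|)$. The Morawetz identity for this problem contains a cubic term with no sign. We control it by a reverse H\"older inequality, which bounds the space-time integral of the cubic term linearly by the positive terms of the identity.
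\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of solutions to the Gross--Pitaevskii equation $i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0$ on the hyperbolic plane of curvature $-\kappa$. After rescaling the metric and the time, the equation becomes
\begin{equation}\label{eq:GP}
i\partial_t\Psi+\Delta\Psi+\lambda(1-|\Psi|^2)\Psi=0,\qquad \lambda=\kappa^{-1},
\end{equation}
on the plane $\HH$ of curvature $-1$. The conserved energy is
\[
E(\Psi)=\int_{\HH}|\nabla\Psi|^2+\frac\lambda2(1-|\Psi|^2)^2 .
\]
The basic stationary solutions are the vortices $V_n=\rho_n(r)e^{in\theta}$, $0\le\rho_n\le1$, which have finite energy on $\HH$. Landoulsi and Shahshahani \cite{LS1} began the study of their asymptotic stability. For $\kappa=\frac12$ and under a spectral assumption, they constructed the distorted Fourier transform of the equivariant linearization at $V_1$. Their stated goal is the nonlinear problem.

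We solve the nonlinear problem when $\kappa$ is large, and we do so globally. The perturbation may have any size and no symmetry, and the vortex may have any degree. Thus the data may contain any number of additional vortex-antivortex pairs, or vanish on an arbitrarily large ball.

We use polar coordinates $(r,\theta)$, in which the metric is $dr^2+\sinh^2r\,d\theta^2$. The map $(r,\theta)\mapsto\tanh(r/2)e^{i\theta}$ identifies $\HH$ conformally with the unit disc. The Dirichlet integral is conformally invariant, so a map of finite energy has a trace on the circle at infinity. For $g:\Sph\to\Sph$ we set
\[
X_g=\{\Psi\in H^1_{\rm loc}(\HH;\mathbb C):\ E(\Psi)<\infty,\ \Psi\text{ has trace }g\}.
\]
We will often use the spectral gap inequality
\begin{equation}\label{eq:gap}
\|v\|_{L^2}\le2\|\nabla v\|_{L^2},\qquad v\in H^1(\HH).
\end{equation}

\subsection{The linearized operator around a stationary solution}
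The following elementary result is proved in Appendix~\ref{app:stat}.

\begin{theorem}\label{thm:stat}
Let $g:\Sph\to\Sph$ be Lipschitz, let $\ell=\|g'\|_{L^\infty}$, and let $0<\lambda\le\frac1{16}$. Then $X_g$ contains exactly one stationary solution $Q$ of \eqref{eq:GP}. It is smooth, it minimizes $E$ on $X_g$, and $X_g=Q+H^1(\HH)$. Moreover $|Q|\le1$ and, for every $k\ge1$,
\begin{equation}\label{eq:Qdecay}
1-|Q|^2+|\nabla^kQ|\le C_k\min\{1,\ell e^{-3r/4}\}.
\end{equation}
\end{theorem}

For $g=e^{in\theta}$, uniqueness gives $Q=V_n$. In general write $\Psi=Q+v$. Then
\begin{equation}\label{eq:energy}
E(Q+v)-E(Q)=\int|\nabla v|^2+W,\qquad W=W_2+W_3+W_4,
\end{equation}
where
\[
W_2=2\lambda(\re\bar Qv)^2+\lambda(|Q|^2-1)|v|^2,\qquad W_3=2\lambda\re(\bar Qv)|v|^2,\qquad W_4=\tfrac\lambda2|v|^4 .
\]
Completing the square shows that $W\ge-\lambda|v|^2$. By \eqref{eq:gap}, for $\lambda\le\frac1{16}$,
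\begin{equation}\label{eq:coercive}
E(Q+v)-E(Q)\ge\tfrac34\|\nabla v\|_{L^2}^2\gtrsim\|v\|_{H^1}^2 .
\end{equation}
Equation \eqref{eq:GP} takes the form
\begin{equation}\label{eq:v}
i\partial_tv+\Delta v=\partial_{\bar v}W=Bv+N(v),
\end{equation}
with
\[
Bv=\lambda(2|Q|^2-1)v+\lambda Q^2\bar v,\qquad N(v)=\lambda\big(Q|v|^2+2\re(\bar Qv)v+|v|^2v\big).
\]
The linearized operator is the real-linear operator $\calL=-i(-\Delta+B)$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C>0$ with the following property. Let $g:\Sph\to\Sph$ be Lipschitz, assume that
\begin{equation}\label{eq:hyp}
0<\lambda\le\frac{c_0}{\log^4(2+\|g'\|_{L^\infty})},
\end{equation}
and let $Q$ be as in Theorem~\ref{thm:stat}. For every $\Psi_0\in X_g$, equation \eqref{eq:GP} has a unique solution $\Psi=Q+v$ with $v\in C(\R;H^1)$ and $\Psi(0)=\Psi_0$. It has the following properties.
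\begin{enumerate}
\item It obeys the space-time bound
\begin{equation}\label{eq:main}
\int_\R\int_{\HH}\frac{|\nabla v|^2+|v|^2}{\jr^4}+\sqrt\lambda\,|v|^3+\lambda|v|^4\le C\big(E(\Psi_0)-E(Q)\big).
\end{equation}
\item There are unique $v_\pm\in H^1$ such that
\[
\|\Psi(t)-Q-e^{t\calL}v_\pm\|_{H^1}\to0\qquad\text{as }t\to\pm\infty.
\]
Moreover $\|\Psi(t)-Q\|_{L^q}\to0$ as $t\to\pm\infty$, for every $2<q<\infty$.
\item The maps $\Psi_0\mapsto v_\pm$ are bijections from $X_g$ onto $H^1$.
\end{enumerate}
\end{theorem}

\begin{coro}
Let $n\in\Z$. On the hyperbolic plane of curvature $-\kappa\le-c_0^{-1}\log^4(2+|n|)$, every finite energy solution of the Gross--Pitaevskii equation with boundary values $e^{in\theta}$ scatters to the vortex $V_n$ in both time directions.
\end{coro}

\begin{remark}
The essential point is that \eqref{eq:hyp} does not involve $\Psi_0$. The function $\sqrt\lambda\,v$ solves a defocusing cubic Schr\"odinger equation with small linear and quadratic corrections. A perturbation argument based on the scattering theorem of \cite{IS} would give a threshold for $\lambda$ that tends to zero as the energy grows.
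\end{remark}

\begin{remark}
The theorem also covers stationary solutions with several vortices. If $g$ is the trace of a finite Blaschke product $h$, then $\|Q-h\|_{L^\infty}\lesssim\lambda\ell$ by Appendix~\ref{app:stat}. So for small $\lambda$, $Q$ has vortices near the zeros of $h$, which can be prescribed arbitrarily.
\end{remark}

The constant $c_0$ is not computed, and Theorem~\ref{thm:main} does not reach the curvature $-\frac12$ used in \cite{LS1}. We make no claim about $V_1$ at that curvature. Some relation between the curvature and the boundary values is necessary, however, as the next statement shows. It applies in particular to $\kappa=\frac12$.

\begin{prop}\label{prop:fail}
Let $\lambda>\frac14$. If $|n|$ is large enough, then $X_{e^{in\theta}}$ contains a stationary solution different from $V_n$. In particular $V_n$ does not attract all of $X_{e^{in\theta}}$.
\end{prop}

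The proof of Theorem~\ref{thm:main} has three parts.
\begin{enumerate}
\item We use a Morawetz weight that contains a Busemann function. It controls $\iint|Dv|^2+\lambda|v|^4$, where $D$ is the unit derivative along horocycles, with no decaying weight. The error is the cubic term $\lambda\iint|v|^3$. The quartic term does not dominate this error where $|v|\lesssim1$.
\item We bound $\iint|u|^3$ \emph{linearly} by $\iint|Du|^2+|u|^4$, for $u=\sqrt\lambda\,v$. This is the main new step. Strichartz estimates give only superlinear bounds, which are useless for large data. We regard $D^2u$ as a source and solve the remaining ordinary differential equation along the geodesics issuing from a point at infinity. Solutions decay like $e^{-s/2}$ along these geodesics while the volume grows like $e^s$, and this gives an estimate from $L^p$ to $L^p$ for $p>2$. A cutoff of Calder\'on--Zygmund type removes the regions where the sources are large.
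\item Undoing the scaling, the cubic error is $O(\sqrt\lambda)$ times the positive terms and can be absorbed. Scattering then follows from Strichartz estimates for $e^{t\calL}$, which we also derive from the Morawetz identity.
\end{enumerate}

\subsection{References}
On $\R^2$, orbital stability of the degree one vortex is proved in \cite{GPS}, and the equivariant linearized flow is analyzed in \cite{CGP,LSS}. For the abelian Yang--Mills--Higgs vortex see \cite{LPPSS}. Scattering of small perturbations of the constant state in higher dimensions is proved in \cite{GNT,GHN}. For large data without symmetry it fails on $\R^2$, because of travelling waves \cite{BS}.

On $\HH$, the closest works are \cite{LS1}, the equivariant stability theorem \cite{LS2} for vortices of Manton's system, and the small data theorem \cite{LLOS2} for Schr\"odinger maps near harmonic maps. A large data result for equivariant wave maps, in a restricted range of boundary values, is in \cite{LOS}. Large data scattering for the defocusing equation with zero boundary values is due to Ionescu and Staffilani \cite{IS}; see also \cite{BCD}. In that problem the nonlinear term of the Morawetz identity is positive. We know of no earlier large data scattering theorem without symmetry around a Gross--Pitaevskii vortex.

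Several of our tools come from earlier work. The weight $a_0$ in Section~\ref{sec:mor} is that of \cite{IS}. Radial multipliers giving local smoothing on $\HH$ were constructed in \cite{LLOS1}. The dispersive estimate for $e^{it\Delta}$ is from \cite{AP}, and the diagonalization of the constant coefficient linearized flow is from \cite{GNT}. Deducing Strichartz estimates from local smoothing follows \cite{RS,LLOS1}. The mechanism behind Lemma~\ref{lem:ray} is the one that makes the $L^p$ spectrum of $\Delta$ a parabolic region \cite{Tay}.

\subsection{Organization of the paper}
Section~\ref{sec:mor} contains the Morawetz inequality. In Section~\ref{sec:cubic} we prove the estimate for the cubic term. That section is independent of the others. Section~\ref{sec:lin} contains the Strichartz estimates for $e^{t\calL}$, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Theorem~\ref{thm:stat} and Proposition~\ref{prop:fail} are proved in Appendices~\ref{app:stat} and~\ref{app:fail}.

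\subsection{Notation and conventions}
We write $\jr=(1+r^2)^{1/2}$, $\varpi=\jr^{-4}$ and $\partial_\vartheta=(\sinh r)^{-1}\partial_\theta$. We also fix horocyclic coordinates $(x,s)\in\R^2$ on $\HH$. In these coordinates the metric is $ds^2+e^{2s}dx^2$, the volume element is $e^s\,dx\,ds$, and
\[
\Delta=\partial_s^2+\partial_s+D^2,\qquad D=e^{-s}\partial_x .
\]
The Busemann function $s$ satisfies $\Delta s=1$ and $\Hess s=e^{2s}dx^2$.

The spaces $W^{\sigma,q}=(-\Delta)^{-\sigma/2}L^q$, $1<q<\infty$, are the usual Sobolev spaces for $\sigma\in\mathbb N$; see \cite[Section~2]{IS}. They form a complex interpolation scale, and $H^\sigma=W^{\sigma,2}$. Real-linear operators are interpolated after complexification. Adjoints refer to the inner product $\re\int f\bar h$.

Implicit constants are absolute in Sections~\ref{sec:mor} and~\ref{sec:cubic}. In Sections~\ref{sec:lin} and~\ref{sec:proof} they may depend on $Q$ and $\lambda$ unless we say otherwise. Hypothesis \eqref{eq:hyp} is assumed in Sections~\ref{sec:mor}, \ref{sec:lin} and~\ref{sec:proof}. We decrease $c_0$ finitely many times, and always $\lambda\le\frac1{16}$.

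\section{The Morawetz inequality}\label{sec:mor}
In this section we construct the Morawetz weight and compute the resulting identity. For a real function $a$ whose derivatives of positive order are bounded, set
\[
M_a(v)=\im\int\bar v\,\nabla a\cdot\nabla v,\qquad
\fB_a(v)=\int2\Hess a(\nabla v,\nabla\bar v)-\tfrac12(\Delta^2a)|v|^2 .
\]

\begin{lemma}\label{lem:weight}
There is such a function $a$ with $1\le\Delta a\le3$ and
\[
\fB_a(v)\gtrsim\int|Dv|^2+\varpi\big(|\nabla v|^2+|v|^2\big),\qquad v\in H^1 .
\]
\end{lemma}

\begin{proof}
We take $a=s+a_0+\varepsilon a_1$. First, $\fB_s(v)=2\int|Dv|^2$. Next, $a_0=\log(1+\cosh r)$ satisfies $\Delta a_0=1$ and
\begin{equation}\label{eq:a0}
\fB_{a_0}(v)=2\int\frac{|\partial_rv|^2+\cosh r\,|\partial_\vartheta v|^2}{1+\cosh r}\ge\int\frac{|\nabla v|^2}{1+\cosh r}+\frac12|\partial_\vartheta v|^2 .
\end{equation}
Let $a_1$ and $m$ be smooth radial functions that vanish for $r\le1$, with $a_1=-\log r$ and $m=-\frac12+\frac1r$ for $r\ge2$. Integration by parts gives
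\[
\fB_{a_1}(v)=\int2a_1''|\partial_rv-mv|^2+2a_1'\coth r\,|\partial_\vartheta v|^2+P|v|^2,
\]
where $P=-2\dv(a_1''m\,\partial_r)-2a_1''m^2-\frac12\Delta^2a_1$. For $r\ge2$ we have $a_1''=r^{-2}$. Up to errors $O(e^{-2r})$, the three terms of $P$ are
\[
r^{-2}-4r^{-3}+6r^{-4},\qquad-\tfrac12r^{-2}+2r^{-3}-2r^{-4},\qquad-\tfrac12r^{-2}+2r^{-3}-3r^{-4}.
\]
Hence $P=r^{-4}+O(e^{-2r})$. So there are $c_1,C_1,R>0$ such that
\[
\fB_{a_1}(v)\ge c_1\int\varpi(|\nabla v|^2+|v|^2)-C_1\int|\partial_\vartheta v|^2-C_1\int_{r\le R}|\nabla v|^2+|v|^2 .
\]
For $R'>R$, the Poincar\'e inequality on the ball $\{r\le R'\}$ yields
\[
\int_{r\le R}|v|^2\le\frac{2\,|\{r\le R\}|\,\langle R'\rangle^4}{|\{r\le R'\}|}\int\varpi|v|^2+C(R')\int_{r\le R'}|\nabla v|^2 .
\]
Fix $R'$ so large that the first coefficient is at most $c_1/(2C_1)$. For small $\varepsilon$, the remaining negative terms of $\varepsilon\fB_{a_1}$ are absorbed by \eqref{eq:a0}, and $\Delta a=2+\varepsilon\Delta a_1\in[1,3]$.
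\end{proof}

\begin{prop}\label{prop:mor}
Let $J$ be a compact interval and let $v\in C(J;H^1)$ solve \eqref{eq:v}. Then
\begin{equation}\label{eq:mor}
\int_J\int|Dv|^2+\varpi(|\nabla v|^2+|v|^2)+\lambda|v|^4\lesssim\sup_J\|v\|_{H^{1/2}}^2+\lambda\int_J\int|v|^3 .
\end{equation}
If instead $v$ solves $\partial_tv=\calL v$, then \eqref{eq:mor} holds without the cubic and quartic terms.
\end{prop}

\begin{proof}
Let $a$ be as in Lemma~\ref{lem:weight} and let $\Gamma=\nabla a\cdot\nabla+\frac12\Delta a$. This operator is skew-symmetric, and $M_a(v)=\im\int\bar v\,\Gamma v$. It maps $H^1\to L^2$ and $L^2\to H^{-1}$, so $|M_a(v)|\lesssim\|v\|_{H^{1/2}}^2$. With $f=\partial_{\bar v}W$ we have
\[
\frac d{dt}M_a(v)=2\re\int\overline{(-\Delta v+f)}\,\Gamma v=\fB_a(v)+2\re\int\bar f\,\Gamma v .
\]
The equality of the outer terms for $H^1$ solutions follows by applying it to $(1-\epsilon\Delta)^{-1}v$ and letting $\epsilon\to0$, since $f\in C(J;L^2)$.

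Let $\nabla_QW$ denote the part of the gradient of $W$ in which the derivative falls on $Q$. Then $2\re(\bar f\,\nabla v)=\nabla W-\nabla_QW$. By homogeneity, $\re(\bar fv)=W_2+\frac32W_3+2W_4$. Therefore
\[
\frac d{dt}M_a(v)=\fB_a(v)+\int\Delta a\,\big(\tfrac12W_3+W_4\big)-\nabla a\cdot\nabla_QW .
\]
The term $W_2$, which does not decay at infinity, has cancelled. We have $|W_3|\le2\lambda|v|^3$ and $|\nabla_QW|\lesssim\lambda|\nabla Q|(|v|^2+|v|^3)$. By \eqref{eq:Qdecay} and \eqref{eq:hyp},
\[
\lambda|\nabla Q|\lesssim\lambda\log^4(2+\ell)\,\varpi\le c_0\varpi,\qquad|\nabla Q|\lesssim1 .
\]
So for small $c_0$ the quadratic error is absorbed by Lemma~\ref{lem:weight}, and we integrate in time. For the linear equation we omit $W_3$ and $W_4$.
\end{proof}

\section{A reverse H\"older inequality for the cubic term}\label{sec:cubic}
The goal of this section is the following estimate. Its right-hand side is linear in $\calD$, and no smallness of $u$ or $\calD$ is assumed.

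\begin{prop}\label{prop:cubic}
There is an absolute $\varepsilon_0>0$ such that the following holds. Let $Bu=b_1u+b_2\bar u$, where $b_1,b_2$ are time independent and $|b_1|+|b_2|\le\varepsilon_0$. Let $u\in C(\R;H^1)$ have compact support in time, and let $F=i\partial_tu+\Delta u-Bu$. Suppose that $\calD\in L^1(\R\times\HH)$ satisfies
\begin{equation}\label{eq:Dhyp}
|u|^4+|Du|^2\le\calD,\qquad|F|\le\calD^{1/2}+\calD^{3/4}.
\end{equation}
Then
\[
\iint_{\R\times\HH}|u|^3\lesssim\iint_{\R\times\HH}\calD .
\]
\end{prop}

Throughout this section, $\|\cdot\|_p$ is the norm of $L^p(\R^3,e^s\,dt\,dx\,ds)$. With $I_k=[k,k+1]$ we define
\[
\|G\|_{p,q}^p=\int_\R\sum_{k,n\in\Z}e^n\,\|G(\cdot,x,\cdot)\|_{L^q(I_k\times I_n,\,dt\,ds)}^p\,dx .
\]
For $q\le p$ we have $\|G\|_{p,q}\lesssim\|G\|_p$. Translations in $t$ are uniformly bounded for $\|\cdot\|_{p,q}$, and hence so is convolution in $t$ with an $L^1$ kernel.

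\subsection{An estimate along geodesics}
We study the operator
\[
\sL=i\partial_t+\partial_s^2+\partial_s=i\partial_t+\Delta-D^2 .
\]
On functions of the form $e^{-i\omega t}f(s)$ it acts as $\partial_s^2+\partial_s+\omega$. For $p>2$ put
\[
\delta_p=\tfrac12-\tfrac1p,\qquad\omega_p=\tfrac14-\delta_p^2 .
\]
The $L^p$ estimate below fails at the single frequency $\omega_p$, so we use two exponents. Let $p_*=\frac{40}{19}$, so that $\delta_{p_*}=\frac1{40}$. Fix a smooth partition of unity $1=\sum_{j\ge-1}\varphi_j(\omega)$ by real even functions such that:
\begin{itemize}
\item for $j\ge1$, $\varphi_j=\varphi(2^{-j}\cdot)$ is supported in $\{2^{j-1}\le|\omega|\le2^{j+1}\}$;
\item $\varphi_0$ and $\varphi_{-1}$ are supported in $[-2,2]$, with $\omega_{p_*}\notin\supp\varphi_0$ and $\omega_3\notin\supp\varphi_{-1}$.
\end{itemize}
Set $p_{-1}=3$ and $\Lambda_{-1}=1$. For $j\ge0$ set $p_j=p_*$ and $\Lambda_j=2^j$. The operators $P_j=\varphi_j(i\partial_t)$ are convolutions in $t$ with real kernels that are uniformly bounded in $L^1$.

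\begin{lemma}\label{lem:ray}
Fix $j\ge-1$ and write $p=p_j$, $\delta=\delta_p$, $\Lambda=\Lambda_j$. Suppose that $\|U\|_p<\infty$, that the temporal frequencies of $U$ lie in $\supp\varphi_j$, and that $\sL U=G_1+\partial_sG_2+G_3$. Then, uniformly in $j$,
\[
\|U\|_p\lesssim\Lambda^{\delta-\frac12}\|G_1\|_{p,2}+\Lambda^{\delta}\|G_2\|_{p,2}+\Lambda^{\delta-\frac14}\|G_3\|_{p,4/3}.
\]
\end{lemma}

\begin{proof}
The variable $x$ is a parameter, so we fix it and integrate in $x$ at the end. Let $\nu=\sqrt{1/4-\omega}$. A fundamental solution of $\partial_\rho^2+\partial_\rho+\omega$ is
\[
K(\omega,\rho)=\begin{cases}\one_{\rho>0}\,e^{-\rho/2}\,\dfrac{\sinh(\nu\rho)}\nu,&\omega>\omega_p,\\[8pt]-e^{-\rho/2}\,\dfrac{e^{-\nu|\rho|}}{2\nu},&\omega<\omega_p.\end{cases}
\]
In the first case $|\re\nu|<\delta$, and the formula is entire in $\omega$. In the second case $\nu>\delta$. In both cases $K$ is continuous in $\rho$.

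Let $\psi$ be a smooth cutoff equal to $1$ on $\supp\varphi_j$, with a slightly larger support that still avoids $\omega_p$. For $j\ge1$ we take dilates of a fixed function, and then $|\nu|\simeq\Lambda^{1/2}$ on $\supp\psi$. Put $m=\psi K$. Since $e^{-\rho/2}=e^{-\rho/p}e^{-\delta\rho}$, there is an absolute $c>0$ such that
\begin{equation}\label{eq:symbol}
|\partial_\omega^a\partial_\rho^bm(\omega,\rho)|\lesssim\Lambda^{\frac{b-1}2}e^{-\rho/p}e^{-c|\rho|},\qquad0\le a\le2,\quad0\le b\le1 .
\end{equation}
Here the powers of $\rho$ produced by $\partial_\omega$ have been absorbed by the exponential.

Let $\mathsf k(t,\rho)$ be the kernel of $m(i\partial_t,\rho)$. By \eqref{eq:symbol}, $e^{\rho/p}\mathsf k$ and $e^{\rho/p}\partial_\rho\mathsf k$ belong to $L^1(\R^2)$. Moreover $\sL\mathsf k$ is the kernel of $\psi(i\partial_t)$ times the Dirac mass at $\rho=0$. As $e^{s/p}U\in L^p(\R^2)$, it follows that
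\begin{equation}\label{eq:rep}
U=(\sL\mathsf k)*U=\mathsf k*G_1+(\partial_\rho\mathsf k)*G_2+\mathsf k*G_3 ,
\end{equation}
where the convolutions are in $(t,s)$.

\begin{claim}\label{clm:mult}
Let $\mathsf m(\omega)$ be supported in $|\omega|\le4\Lambda$ with $\|\mathsf m\|_{C^2}\le1$, and let $1\le q\le2$. Then
\[
\|\mathsf m(i\partial_t)f\|_{L^p(I_k)}\lesssim\Lambda^{\frac1q-\frac1p}\sum_{l\in\Z}\langle k-l\rangle^{-2}\|f\|_{L^q(I_l)}.
\]
\end{claim}
\begin{proof}
By the Hausdorff--Young and H\"older inequalities, the multipliers $\mathsf m$, $\mathsf m'$ and $\mathsf m''$ map $L^q(\R)$ to $L^p(\R)$ with norm $O(\Lambda^{1/q-1/p})$. Let $f$ be supported in $I_l$. Then $(t-l)^2\mathsf m(i\partial_t)f$ is a linear combination of the functions $\mathsf m^{(a)}(i\partial_t)\big((t-l)^{2-a}f\big)$, $0\le a\le2$. This gives the factor $\langle k-l\rangle^{-2}$. Now sum over $l$.
\end{proof}

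Apply the claim for each $\rho$, using \eqref{eq:symbol}, and then use H\"older's inequality on unit intervals in $\rho$. For $b=0,1$ we obtain
\[
e^{n/p}\|(\partial_\rho^b\mathsf k)*G\|_{L^p(I_k\times I_n)}\lesssim\Lambda^{\frac1q-\frac1p+\frac{b-1}2}\sum_{l,n'}\frac{e^{-c|n-n'|}}{\langle k-l\rangle^2}\,e^{n'/p}\|G\|_{L^q(I_l\times I_{n'})}.
\]
The lemma follows from \eqref{eq:rep} and Young's inequality on $\Z^2$, with $(q,b)=(2,0)$, $(2,1)$ and $(\frac43,0)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cubic}}
Let $\mathcal I=\iint\calD$. Fix $j\ge-1$ and write $P=P_j$, $p=p_j$, $\delta=\delta_p$ and $\mu=\Lambda_j^{1/4}\ge1$. We will split $Pu$ into a part that is small in $L^2$ and a part that is small in $L^p$, with a gain of a power of $\mu$ in each.

\medskip
\textbf{Step 1: Removing the region where $\calD$ is large.} For $z\in\HH$ define
\[
Y(t,z)=\iint\frac{\calD(t',z')}{\cosh(t-t')\,\cosh^2d(z,z')}\,dt'\,dz' .
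\]
The kernel is integrable, and its derivatives of order at most two are bounded by a multiple of the kernel. So $\iint Y\lesssim\mathcal I$ and $|\partial_tY|+|\nabla Y|+|\nabla^2Y|\lesssim Y$. Also, the integral of $\calD$ over any set of diameter $O(1)$ containing $(t,z)$ is $O(Y(t,z))$.

Let $\Omega=\{Y\ge\mu\}$. Its measure is $O(\mathcal I/\mu)$. H\"older's inequality and $|u|^4\le\calD$ give
\begin{equation}\label{eq:bad}
\|u\one_\Omega\|_q\lesssim\mu^{\frac14-\frac1q}\,\mathcal I^{1/q},\qquad2\le q\le3 .
\end{equation}
Let $\chi=\eta(Y/\mu)$, where $0\le\eta\le1$ is smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Then $\partial_t\chi$, $\nabla\chi$ and $\nabla^2\chi$ are bounded and supported in $\{\mu\le Y\le2\mu\}$. Put
\[
w=\chi u,\qquad\fe=(\calD+|u|^2\one_\Omega)\one_{\{Y\le2\mu\}} .
\]
By \eqref{eq:bad} and the properties of $Y$,
\begin{equation}\label{eq:e}
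\iint\fe\lesssim\mathcal I,\qquad\iint_{\Sigma}\fe\lesssim\mu\quad\text{for every set $\Sigma$ of diameter }O(1).
\end{equation}

Write $F=F_1+F_2$ with $|F_1|\le\calD^{1/2}$ and $|F_2|\le\calD^{3/4}$. We do not control $\partial_su$, so we write $2\chi_s\partial_su=\partial_s(2\chi_su)-2\chi_{ss}u$. This gives
\begin{equation}\label{eq:w}
\sL w=Bw-D^2w+\partial_sR_0+R_1+R_2,
\end{equation}
where
\[
R_0=2\chi_su,\qquad R_1=(i\chi_t+\Delta\chi-2\chi_{ss})u+2D\chi\,Du+\chi F_1,\qquad R_2=\chi F_2 .
\]
By \eqref{eq:Dhyp},
\begin{equation}\label{eq:R}
|R_0|\lesssim|u|\one_\Omega,\qquad|R_0|+|R_1|+|Dw|\lesssim\fe^{1/2},\qquad|R_2|\le\fe^{3/4}.
\end{equation}

\medskip
\textbf{Step 2: Averaging along horocycles.} For a bounded function $\alpha$ supported in $[-2,2]$ let
\[
A_\alpha f(t,x,s)=\int\alpha(y)\,f(t,x-\mu^{-1}e^{-s}y,s)\,dy .
\]
This is an average over a horocyclic arc of length $O(1/\mu)$, and it is bounded for every norm $\|\cdot\|_q$. Let $\widetilde A=A_{\one_{[-2,2]}}$.

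\begin{claim}\label{clm:avg}
For $q\in\{\frac43,2\}$ we have $\|\widetilde A(\fe^{1/q})\|_{p,q}\lesssim\mu^{2(\frac1q-\frac1p)}\,\mathcal I^{1/p}$.
\end{claim}
\begin{proof}
By H\"older's inequality, $(\widetilde A\fe^{1/q})^q\lesssim\widetilde A\fe$. Let $\gamma_{kn}(x)=\int_{I_k\times I_n}\widetilde A\fe\,dt\,ds$. This is $\mu$ times the integral of $\fe$, with respect to the volume element, over a set of diameter $O(1)$. Hence $\gamma_{kn}(x)\lesssim\mu^2$ by \eqref{eq:e}. By Fubini's theorem, $\int\sum e^n\gamma_{kn}\,dx\lesssim\mathcal I$. Therefore $\int\sum e^n\gamma_{kn}^{p/q}\,dx\lesssim\mu^{2(p/q-1)}\mathcal I$.
\end{proof}

For smooth $\alpha$, integration by parts gives
\[
A_{\alpha'}=\mu^{-1}A_\alpha D,\qquad\partial_sA_\alpha=A_\alpha\partial_s+A_{(y\alpha)'} .
\]
Fix $\alpha_0\in C_c^\infty((-1,1))$ with $\int\alpha_0=1$, and put
\[
A=A_{\alpha_0},\qquad\dot A=A_{(y\alpha_0)'},\qquad\ddot A=A_{(y(y\alpha_0)')'} .
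\]
Then $AD^2w=\mu A_{\alpha_0'}Dw$. Also $(1-A)w=\mu^{-1}A_{\alpha_1}Dw$, where $\alpha_1(y)=\one_{y>0}-\int_{-\infty}^y\alpha_0$ is supported in $[-1,1]$. Together with \eqref{eq:R}, these identities give the pointwise bounds
\begin{equation}\label{eq:ptw}
\begin{aligned}
|(1-A)w|+|AB(1-A)w|+|\dot Aw|+|\ddot Aw|&\lesssim\mu^{-1}\widetilde A\fe^{1/2},\\
|AD^2w|&\lesssim\mu\,\widetilde A\fe^{1/2}.
\end{aligned}
\end{equation}
Finally, we have the commutator identity
\begin{equation}\label{eq:comm}
\sL Aw=A\sL w+2\partial_s(\dot Aw)+(\dot A-\ddot A)w .
\end{equation}

\medskip
\textbf{Step 3: The $L^p$ part.} Let $U=PAw$. Then $\|U\|_p<\infty$, because $u$ is bounded in $H^1$ and compactly supported in time. The operator $P$ commutes with $A$. It also commutes with $B$, since its kernel is real and $B$ is time independent. By \eqref{eq:w} and \eqref{eq:comm}, $\sL U=G_1+\partial_sG_2+G_3$ with
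\begin{align*}
G_1&=ABU+P\big[AB(1-A)w-AD^2w+(\dot A-\ddot A)w-\dot AR_0+AR_1\big],\\
G_2&=P\big[2\dot Aw+AR_0\big],\\
G_3&=PAR_2 .
\end{align*}
We use \eqref{eq:R}, \eqref{eq:ptw} and Claim~\ref{clm:avg}, except for the term $AR_0$, for which we use \eqref{eq:bad}. This gives
\begin{align*}
\|G_1\|_{p,2}&\lesssim\varepsilon_0\|U\|_p+\mu^{1+2\delta}\mathcal I^{1/p},\\
\|G_2\|_{p,2}&\lesssim\big(\mu^{-1+2\delta}+\mu^{-\frac14+\delta}\big)\mathcal I^{1/p},\\
\|G_3\|_{p,4/3}&\lesssim\mu^{\frac12+2\delta}\mathcal I^{1/p}.
\end{align*}
Lemma~\ref{lem:ray}, with $\Lambda=\mu^4$, now yields
\[
\|U\|_p\lesssim\varepsilon_0\|U\|_p+\big(\mu^{-1+6\delta}+\mu^{-\frac14+5\delta}+\mu^{-\frac12+6\delta}\big)\mathcal I^{1/p}.
\]
We fix $\varepsilon_0$, independently of $j$, so that the first term can be absorbed. If $j\ge0$ then $\delta=\frac1{40}$, and if $j=-1$ then $\mu=1$. In both cases
\begin{equation}\label{eq:U}
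\|U\|_p\lesssim\mu^{-1/8}\,\mathcal I^{1/p}.
\end{equation}

\medskip
\textbf{Step 4: Summation.} We have $Pu-U=P\big[(1-\chi)u+(1-A)w\big]$. By \eqref{eq:bad}, \eqref{eq:e} and \eqref{eq:ptw},
\begin{equation}\label{eq:rem}
\|Pu-U\|_2\lesssim\mu^{-1/4}\,\mathcal I^{1/2}.
\end{equation}
Both \eqref{eq:U} and \eqref{eq:rem} are summable in $j$. Hence
\[
u=u_2+u_{p_*}+u_3,\qquad\|u_q\|_q^q\lesssim\mathcal I\quad\text{for }q\in\{2,p_*,3\}.
\]
At each point, one of the three pieces satisfies $|u_q|\ge|u|/3$. If $|u|\le1$ at that point, then $|u|^3\le|u|^q\le27|u_q|^q$. If $|u|>1$, then $|u|^3\le\calD$. Integrating these bounds completes the proof of Proposition~\ref{prop:cubic}.\qed

\section{Strichartz estimates for the linearized flow}\label{sec:lin}
In this section we prove global space-time estimates for $S(t)=e^{t\calL}$. For an interval $I$ put
\[
\|v\|_{\calS(I)}=\|v\|_{L^\infty(I;H^1)}+\|v\|_{L^3(I;W^{1,3})},\qquad\|F\|_{\calN(I)}=\|F\|_{L^{3/2}(I;W^{1,3/2})}.
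\]

\begin{prop}\label{prop:str}
Let $v(t)=S(t-t_0)f+\int_{t_0}^tS(t-t')F(t')\,dt'$, with $t_0\in I$. Then, uniformly in $I$,
\begin{align}
\|v\|_{L^\infty(I;L^2)}+\|v\|_{L^3(I\times\HH)}&\lesssim\|f\|_{L^2}+\|F\|_{L^{3/2}(I\times\HH)},\label{eq:str0}\\
\|v\|_{\calS(I)}&\lesssim\|f\|_{H^1}+\|F\|_{\calN(I)}.\label{eq:str1}
\end{align}
\end{prop}

We use two published results. The first is the dispersive estimate of Anker and Pierfelice \cite{AP}:
\begin{equation}\label{eq:AP}
\|e^{it\Delta}\|_{L^{3/2}\to L^3}\lesssim\mathsf d(t):=\min\{|t|^{-1/3},|t|^{-3/2}\}.
\end{equation}
The second is the Christ--Kiselev lemma \cite{CK}. It states that an integral operator in time that is bounded from $L^{q_1}(\R;X_1)$ to $L^{q_2}(\R;X_2)$, with $q_1<q_2$, remains bounded when its kernel is restricted to $t'<t$.

\subsection{Uniform bounds and local smoothing}
By \eqref{eq:Qdecay}, $B$ is bounded on every $H^\sigma$, so $S(t)$ is a group on every $H^\sigma$. The operator $-\Delta+B$ is symmetric, and its quadratic form $\int|\nabla v|^2+W_2$ is equivalent to $\|v\|_{H^1}^2$. This has three consequences. First, $\calL:H^{\sigma+2}\to H^\sigma$ is an isomorphism for every $\sigma$, by the Lax--Milgram lemma and elliptic regularity. Second,
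\begin{equation}\label{eq:adj}
S(t)^*=i^{-1}S(-t)\,i .
\end{equation}
Third, the quadratic form is conserved, so $S(t)$ is bounded on $H^1$ uniformly in $t$. Commuting with powers of $\calL$ and interpolating, we see that $S(t)$ is uniformly bounded on every $H^\sigma$.

\begin{lemma}\label{lem:LS}
We have $\|\jr^{-2}S(t)f\|_{L^2(\R;H^{1/2})}\lesssim\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
The linear case of Proposition~\ref{prop:mor} gives $\|\jr^{-2}S(t)f\|_{L^2(\R;H^1)}\lesssim\|f\|_{H^{1/2}}$. We apply this to $\calL^{-1}f$, and use that $\jr^{-2}\calL\jr^2$ maps $H^1$ to $H^{-1}$. The result is $\|\jr^{-2}S(t)f\|_{L^2(\R;H^{-1})}\lesssim\|f\|_{H^{-3/2}}$. The lemma follows by interpolating between the two bounds.
\end{proof}

\subsection{The flow around the constant state}
Let $\calL_0$ and $S_0(t)$ be the operators corresponding to $Q\equiv1$. Thus $\calL_0h=-i(-\Delta h+2\lambda\re h)$. The preceding subsection applies to them as well.

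\begin{lemma}\label{lem:free}
We have $\|S_0(t)f\|_{L^3(\R\times\HH)}\lesssim\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
Let $\mathsf H=(-\Delta(-\Delta+2\lambda))^{1/2}$ and $\mathsf U=(-\Delta/(-\Delta+2\lambda))^{1/2}$. By \eqref{eq:gap}, $\mathsf U^{\pm1}$ are bounded on $L^2$. If $h=S_0(t)f$, then $y=\mathsf U^{-1}\re h+i\im h$ solves $\partial_ty=-i\mathsf Hy$. So it suffices to prove the estimate for $e^{-it\mathsf H}$.

We have $\mathsf H=-\Delta+\lambda-m(-\Delta)$, where
\[
m(\xi)=\frac{\lambda^2}{\xi+\lambda+\sqrt{\xi(\xi+2\lambda)}},\qquad\xi\ge\tfrac14 .
\]
Extend $m$ to $\R$ by multiplying this formula by a fixed cutoff that vanishes for $\xi\le\frac18$. Then $|m^{(k)}(\xi)|\lesssim\lambda^2\langle\xi\rangle^{-1-k}$ with absolute constants, so $|m'|\le\frac14$ for small $c_0$. Write $e^{itm(\xi)}-1=\int k_t(\sigma)e^{-i\sigma\xi}\,d\sigma$. By \eqref{eq:AP},
\[
\|e^{-it\mathsf H}\|_{L^{3/2}\to L^3}\lesssim\mathsf d(t)+\int|k_t(\sigma)|\,\mathsf d(t+\sigma)\,d\sigma .
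\]
Note that $\mathsf d\in L^1\cap L^2$. For $|t|\le1$ we have $\|k_t\|_{L^2}\lesssim1$, so the integral is bounded.

Now let $|t|\ge1$. By Plancherel's theorem, $\|k_t\|_{L^2}\lesssim|t|^{1/2}$ and $\|\sigma k_t\|_{L^2}\lesssim|t|$. Hence $\|k_t\|_{L^1}\lesssim|t|^{3/4}$, and the region $|\sigma|\le|t|/2$ contributes $O(|t|^{-3/4})$. For $|\sigma|\ge|t|/2$ we use
\[
\sigma k_t(\sigma)=-\frac t{2\pi}\int m'(\xi)\,e^{i(\sigma\xi+tm(\xi))}\,d\xi .
\]
The derivative of the phase is at least $|\sigma|/2$ in absolute value. One integration by parts gives $|k_t(\sigma)|\lesssim|t|\sigma^{-2}\lesssim|t|^{-1}$, so this region contributes $O(|t|^{-1})$.

Thus $\|e^{-it\mathsf H}\|_{L^{3/2}\to L^3}\lesssim\min\{|t|^{-1/3},|t|^{-3/4}\}$, which belongs to $L^{3/2}(\R)$. The $TT^*$ argument and Young's inequality finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:str}}
Let $v=S(t)f$. Choose $R_0$ such that $|Q|\ge\frac12$ for $r\ge R_0$. Let $\zeta$ be a smooth cutoff equal to $0$ for $r\le R_0$ and to $1$ for $r\ge R_0+1$. Put $\gamma=\zeta\bar Q/|Q|$ and $h=\gamma v$. Then $(\partial_t-\calL_0)h=-i\mathcal Rv$, where
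\[
\mathcal Rv=[\gamma,-\Delta]v+\lambda(|Q|^2-1)\Big(\gamma v+\frac{2\zeta}{|Q|}\re(\bar Qv)\Big).
\]
By \eqref{eq:Qdecay}, $\mathcal R$ is a first order operator whose coefficients decay exponentially, together with all their derivatives. By Lemma~\ref{lem:LS},
\[
\|\jr^2\mathcal Rv\|_{L^2(\R;H^{-1/2})}\lesssim\|\jr^{-2}v\|_{L^2(\R;H^{1/2})}\lesssim\|f\|_{L^2}.
\]
Now combine Lemma~\ref{lem:free} with the dual of Lemma~\ref{lem:LS} for $S_0$, using \eqref{eq:adj}. Since $2<3$, the Christ--Kiselev lemma gives
\[
\Big\|\int_0^tS_0(t-t')G(t')\,dt'\Big\|_{L^3(\R\times\HH)}\lesssim\|\jr^2G\|_{L^2(\R;H^{-1/2})}.
\]
Hence $\|h\|_{L^3(\R\times\HH)}\lesssim\|f\|_{L^2}$. This controls $v$ for $r\ge R_0+1$, where $|h|=|v|$. On the remaining ball we use $H^{1/2}\subset L^4$ and Lemma~\ref{lem:LS}:
\[
\int_\R\int_{r\le R_0+1}|v|^3\lesssim\|v\|_{L^\infty L^2}\|\jr^{-2}v\|_{L^2L^4}^2\lesssim\|f\|_{L^2}^3 .
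\]
This proves \eqref{eq:str0} for $F=0$. The general case follows by duality, \eqref{eq:adj} and the Christ--Kiselev lemma.

Since $|Bv|\le2\lambda|v|$, a Neumann series shows that $\calL:W^{2,q}\to L^q$ is an isomorphism for $q=\frac32$ and $q=3$ when $c_0$ is small. Commuting $\calL$ with the flow gives \eqref{eq:str0} with two derivatives on both sides. Interpolation then gives \eqref{eq:str1}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In this section we first solve the Cauchy problem. We then prove \eqref{eq:main} and deduce scattering.

\subsection{The Cauchy problem}\label{sec:cauchy}
Applying the Sobolev inequality $\|f\|_{L^2}\lesssim\|\nabla f\|_{L^1}$ to $f=|v|^3$ gives $\|v\|_{L^6}^2\lesssim\|v\|_{L^3}\|\nabla v\|_{L^2}$. Therefore
\[
\big\||v|+|v|^2\big\|_{L^3(I\times\HH)}\lesssim Z_I(v):=\|v\|_{L^3(I\times\HH)}\big(1+\|v\|_{L^\infty(I;H^1)}\big).
\]
Since $Q$ and $\nabla Q$ are bounded, H\"older's inequality yields
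\begin{equation}\label{eq:N}
\begin{aligned}
\|N(v)\|_{\calN(I)}&\lesssim Z_I(v)\,\|v\|_{\calS(I)},\\
\|N(v)-N(\tilde v)\|_{L^{3/2}(I\times\HH)}&\lesssim\big(Z_I(v)+Z_I(\tilde v)\big)\|v-\tilde v\|_{L^3(I\times\HH)}.
\end{aligned}
\end{equation}
Also $\|v\|_{L^3(I\times\HH)}\lesssim|I|^{1/3}\|v\|_{L^\infty(I;H^1)}$. By Proposition~\ref{prop:str}, the map
\[
v\mapsto S(t)v_0+\int_0^tS(t-t')\big(-iN(v(t'))\big)\,dt'
\]
is a contraction on a ball of $\calS(I)$ with the $L^3(I\times\HH)$ metric. The length of $I$ depends on $v_0$ only through $\|v_0\|_{H^1}$. The second estimate in \eqref{eq:N} gives uniqueness in $C(I;H^1)$.

The energy is conserved. This follows from the usual regularization by $(1-\epsilon\Delta)^{-1}$, since $v\in\calS(I)$ and $N(v)\in\calN(I)$. By \eqref{eq:coercive} the solution is global, and
\begin{equation}\label{eq:H1}
\sup_t\|v(t)\|_{H^1}^2\lesssim\mathcal E:=E(\Psi_0)-E(Q),
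\end{equation}
with an absolute constant.

\subsection{The space-time bound}
All constants in this subsection are absolute. Fix $T>0$, let $J=[-T-1,T+1]$, and set
\[
\mathcal M=\int_J\int|Dv|^2+\varpi(|\nabla v|^2+|v|^2)+\lambda|v|^4,\qquad\mathcal C=\int_{-T}^T\int|v|^3 .
\]
Both quantities are finite. We apply \eqref{eq:mor} on $J$. On the two unit intervals at the ends of $J$ we use $|v|^3\le\epsilon|v|^4+\epsilon^{-1}|v|^2$ with a small $\epsilon$, together with \eqref{eq:H1}. This gives
\begin{equation}\label{eq:M}
\mathcal M\lesssim\mathcal E+\lambda\mathcal C .
\end{equation}

Let $0\le\tau\le1$ be a smooth cutoff supported in $J$, equal to $1$ on $[-T,T]$, with $|\tau'|\le2$. The function $u=\sqrt\lambda\,\tau v$ satisfies
\[
i\partial_tu+\Delta u-Bu=F:=\sqrt\lambda\,\big(\tau N(v)+i\tau'v\big).
\]
Since $|N(v)|\le\lambda(3|v|^2+|v|^3)$ and $3\sqrt\lambda\le1$, we have on $J$
\[
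|F|\le\lambda|v|^2+\sqrt\lambda\,|\tau'v|+(\lambda|v|^2)^{3/2}.
\]
Thus \eqref{eq:Dhyp} holds with
\[
\calD=4\big(\lambda|Dv|^2+\lambda^2|v|^4+\lambda|\tau'v|^2\big)\one_J .
\]
The coefficients of $B$ satisfy $|b_1|+|b_2|\le2\lambda\le\varepsilon_0$ for small $c_0$. So Proposition~\ref{prop:cubic} gives $\lambda^{3/2}\mathcal C\lesssim\lambda(\mathcal M+\mathcal E)$, that is,
\begin{equation}\label{eq:C}
\sqrt\lambda\,\mathcal C\lesssim\mathcal M+\mathcal E .
\end{equation}
Inserting \eqref{eq:C} in \eqref{eq:M} yields $\mathcal M\lesssim\mathcal E+\sqrt\lambda\,\mathcal M$. If $c_0$ is small enough, we conclude that $\mathcal M+\sqrt\lambda\,\mathcal C\lesssim\mathcal E$. Letting $T\to\infty$ proves \eqref{eq:main}.

\subsection{Scattering and the wave operators}
By \eqref{eq:main} and \eqref{eq:H1}, we can divide $\R$ into finitely many intervals on each of which $Z_I(v)$ is as small as we wish. Then \eqref{eq:str1} and \eqref{eq:N} give $\|v\|_{\calS(I')}\lesssim\mathcal E^{1/2}$ for every compact subinterval $I'$ of one of them. Hence $v\in\calS(\R)$ and $N(v)\in\calN(\R)$. By \eqref{eq:str1} and the uniform bound for $S(t)$ on $H^1$, the limits
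\[
v_\pm=\lim_{t\to\pm\infty}S(-t)v(t)
\]
exist in $H^1$, and $\|v(t)-S(t)v_\pm\|_{H^1}\to0$. The same uniform bound shows that $v_\pm$ are unique.

The function $v$ is bounded in $H^1$ and $\partial_tv$ is bounded in $H^{-1}$. So $v$ is uniformly continuous in time with values in $L^3$. Since $v\in L^3(\R\times\HH)$, we get $\|v(t)\|_{L^3}\to0$. Interpolation with \eqref{eq:H1} gives decay in $L^q$ for all $2<q<\infty$. This proves (2).

For (3), let $v_+\in H^1$ and consider the equation
\begin{equation}\label{eq:wave}
v(t)=S(t)v_+-\int_t^\infty S(t-t')\big(-iN(v(t'))\big)\,dt'
\end{equation}
on $I=[T,\infty)$. Take $R$ to be a large multiple of $\|v_+\|_{H^1}$, then $\epsilon$ small, and then $T$ so large that $\|S(t)v_+\|_{L^3(I\times\HH)}\le\epsilon/2$. By Proposition~\ref{prop:str} and \eqref{eq:N}, the right-hand side of \eqref{eq:wave} is a contraction on
\[
\{v:\ \|v\|_{\calS(I)}\le R,\ \|v\|_{L^3(I\times\HH)}\le\epsilon\}
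\]
with the $L^3$ metric. Its fixed point extends to a global solution by \S\ref{sec:cauchy}. So $\Psi_0\mapsto v_+$ is onto.

Conversely, every solution with scattering state $v_+$ satisfies \eqref{eq:wave}, and $Z_{[T,\infty)}(v)\to0$ as $T\to\infty$. By \eqref{eq:N}, two such solutions coincide for large times, and hence for all times. The argument for $v_-$ is the same. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Proof of Theorem~\ref{thm:stat}}\label{app:stat}
Let $h$ be the harmonic extension of $g$ to the disc, so that $|h|\le1$. The Poisson formula gives $|h(r,\theta)-g(\theta)|\lesssim\ell\jr e^{-r}$. With the interior gradient estimate, this implies
\[
1-|h|^2+|\nabla h|\lesssim\ell e^{-3r/4}.
\]
In particular $E(h)<\infty$. By \eqref{eq:gap}, $H^1(\HH)$ is the completion of $C_c^\infty$ in the Dirichlet norm, so it coincides with the space $H_0^1$ of the disc. It follows that $X_g=h+H^1(\HH)$.

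For every $\lambda>0$, the direct method gives a minimizer $Q$ of $E$ on $X_g$. Projecting the values onto the closed unit disc preserves the trace and does not increase the energy, so we may take $|Q|\le1$. Then $Q$ is a stationary solution. By interior elliptic estimates it is smooth, and $|\nabla^kQ|\le C_k$ when $\lambda\le1$. Minimizing instead among the maps $\rho(r)e^{in\theta}$ with $0\le\rho\le1$ produces the vortex $V_n\in X_{e^{in\theta}}$.

Now let $\lambda\le\frac1{16}$. The identity \eqref{eq:energy} and the bound \eqref{eq:coercive} hold around any stationary solution in $X_g$. So every stationary solution is a strict global minimizer, which proves uniqueness.

It remains to prove the decay. Let $b=(1+\cosh r)^{-3/4}\in H^1$. A computation gives
\[
-\Delta b=\tfrac3{16}b+\tfrac98(1+\cosh r)^{-7/4}\ge\tfrac3{16}b .
\]
The function $q=Q-h\in H^1$ solves $-\Delta q=\lambda(1-|Q|^2)Q$, and $1-|Q|^2\le C\ell b+2|q|$. By Kato's inequality, $(-\Delta-2\lambda)|q|\le C\lambda\ell b$. Since $2\lambda\le\frac18$, it follows that
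\[
(-\Delta-2\lambda)\big(|q|-16C\lambda\ell b\big)\le0 .
\]
Testing with the positive part and using \eqref{eq:gap}, we obtain $|Q-h|\le16C\lambda\ell b$. Hence $1-|Q|^2\lesssim\ell e^{-3r/4}$. On each ball of radius one, both $\Delta Q$ and the oscillation of $Q$ are $O(\ell e^{-3r/4})$. Interior estimates give the same bound for $\nabla Q$. Differentiating the equation gives it for all higher derivatives. This proves \eqref{eq:Qdecay}.\qed

\section{Proof of Proposition~\ref{prop:fail}}\label{app:fail}
The bottom of the spectrum of $-\Delta$ is $\frac14<\lambda$. So there are $R>1$ and a real $\phi\in C_c^\infty(\{r<R-1\})$ with $\int|\nabla\phi|^2<\lambda\int\phi^2$. If $n^2\ge2\lambda\sinh^2R$, the equation for $\rho_n$ gives
\[
-\Delta\rho_n+\frac{n^2}{2\sinh^2r}\,\rho_n\le0\qquad\text{for }0<r\le R .
\]
The function $\big(\tanh(r/2)/\tanh(R/2)\big)^{|n|/\sqrt2}$ satisfies the corresponding equality, and it dominates $\rho_n$ at $r=0$ and at $r=R$. By the maximum principle it dominates $\rho_n$ on $[0,R]$. Hence $V_n\to0$ uniformly on $\supp\phi$ as $|n|\to\infty$.

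The quadratic part of \eqref{eq:energy}, with $Q=V_n$ and $v=\phi$, therefore tends to $\int|\nabla\phi|^2-\lambda\phi^2<0$. So for large $|n|$ the vortex $V_n$ does not minimize $E$ on $X_{e^{in\theta}}$. The minimizer from Appendix~\ref{app:stat} is then a second stationary solution in this class.\qed

\end{document}
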